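\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{An operator product expansion for exact solutions of Dyson-Schwinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider single scale Dyson-Schwinger systems built from finitely many massless primitives, of any loop order and with every edge dressed. We prove that each asymptotically free solution of the integral equations agrees, to all orders in the inverse momentum, with a laterally Borel summed transseries. Each power correction is a finite linear combination of universal series, and the renormalon ambiguities cancel at every order. For a class of equations with one insertion place we also show that the transseries determines the solution.
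\end{abstract}

\maketitle

\section{Introduction}

Dyson-Schwinger equations are studied because they make sense beyond perturbation theory, yet most theorems about them concern formal power series. Marie and Yeats \cite{MY} solved
\begin{equation}\label{MY}
G(x,L)=1-xG(x,\partial_{-\rho})^{-1}(e^{-L\rho}-1)F(\rho)\big|_{\rho=0},
\qquad F(\rho)=\frac{f_0}{\rho}+f_1+f_2\rho+\cdots,
\end{equation}
by a sum over rooted connected chord diagrams. Similar expansions are now available for systems and for several insertion places \cite{tubings,OY}. Behind \eqref{MY} stands a nonlinear integral equation. The problem we address is how an actual solution of such an integral equation is related to the formal one, which typically diverges.

Physics predicts the answer. In an asymptotically free theory a Green function at large momentum $q$ should be its perturbative series plus corrections in powers of $1/|q|$. Each correction should be a finite sum of universal series, the Wilson coefficients, multiplied by constants, the condensates \cite{SVZ}. The Borel sums of all these series are ambiguous because of renormalons, and the ambiguities should cancel against those of the condensates \cite{Parisi,David}; see \cite{Beneke} for a review.

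We prove this prediction for single scale systems with finitely many primitives. Write $L=\log|q|$. Our main result, Theorem~\ref{main}, is that every asymptotically free solution satisfies
\begin{equation}\label{intro}
G(L)=\sum_{n<N}e^{-nL}\,\cL_N^{\pm}\Phi_n^{\pm}(L)+O\big(e^{-(N-\epsilon)L}\big),
\qquad \Phi_n^\pm=\sum_{i=1}^{d_n}\sigma^{\pm}_{n,i}\,C_{n,i},
\end{equation}
for all $N\ge1$ and $\epsilon>0$. Here $\Phi_0^+=\Phi_0^-=\Phi_0$ is the perturbative solution. The $C_{n,i}$ are series in powers of $L$ and $\log L$ which depend only on the primitives and on $\Phi_0$. The infrared behaviour of the solution enters only through the numbers $\sigma_{n,i}^\pm$. The Borel transforms of all these series converge and continue analytically along every nonreal ray. The symbol $\cL_N^\pm$ denotes their Laplace integral above or below the positive axis, stopped at real part $N$.

The closest earlier results are of three kinds. First, when there is one insertion place and $1/F$ is a polynomial, the equation reduces to an ordinary differential equation \cite{BK}. Its transseries were studied by Borinsky, Broadhurst, Dunne, Meynig and Yeats \cite{BD,BDM,BB,BDY}, and for nonresonant differential systems the relation with actual solutions is a theorem of Costin \cite{Costin}. Second, Bellon and Clavier analysed the Borel singularities and dominant transseries terms of the one loop Wess-Zumino equation \cite{BC1,BC2}, and Clavier studied its resummation \cite{Clavier}. These works start from the formal solution, and error estimates for truncated transseries are raised as an open question in \cite[\S1.3]{Clavier}. Third, expansions like \eqref{intro} have been derived at a fixed order of the large $N$ expansion of two-dimensional models \cite{David,MM}, and for the linear integral equations of the Bethe ansatz \cite{MMR,BBV}. The equations treated here are nonlinear and nonlocal, their Mellin transforms may have many variables and infinitely many poles, and we start from an arbitrary asymptotically free solution.

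The proof borrows three ideas: the sectors of Hepp and Speer \cite{Hepp,Speer}, Bellon's device of attaching an auxiliary function to each pole of the Mellin transform \cite{Bellon}, and the method of moving a weight across indicial roots, as in \cite{Melrose}. They combine because in a primitive with $\ell$ loops a given power correction can resonate at most $\ell$ times. Each resonance costs a factor $L$, and the $\ell$ powers of the running coupling supply $L^{-\ell}$. So every power correction obeys an equation of regular singular type.

Section~\ref{sec dse} sets up the equations, and Section~\ref{sec trans} the series and their sums. Section~\ref{sec lin} studies the linearized equation and ends with the main theorem. Section~\ref{sec cons} shows that solutions exist with arbitrary infrared data and, for one insertion place, gives conditions under which these data can be recovered from the transseries. Appendix~\ref{app} verifies our hypotheses for Feynman integrals.

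\section{Dyson-Schwinger equations}\label{sec dse}

\subsection{Kernels}

Write $\partial=d/dL$. Let $\cT$ be the algebra of smooth functions on $\RR$ which, together with all their derivatives, are \textbf{subexponential}, that is, $O(e^{\epsilon|L|})$ for every $\epsilon>0$. Let $O_n$ denote the functions which, together with all their derivatives, are $O(e^{-(n-\epsilon)L})$ as $L\to+\infty$ for every $\epsilon>0$. Constants called $C$ may change from line to line.

A function $A(\rho_1,\dots,\rho_k)$ has \textbf{width} $w$ if it is holomorphic on the tube $|\Re\rho_i|<w$ and polynomially bounded on every narrower tube. For $w'<w$, Fourier inversion gives $A(\rho)=P(\rho)\int e^{-\rho\cdot t}\mu(t)\,dt$, where $P$ is a polynomial and $|\mu(t)|\le Ce^{-w'\sum|t_i|}$. The operator with \textbf{symbol} $A$ is
\begin{equation}\label{op}
A[g_1,\dots,g_k](L)=\int_{\RR^k}\mu(t)\,P(-\partial_t)\prod_i g_i(L+t_i)\,dt .
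\end{equation}
It does not depend on the choices and maps $\cT^k$ to $\cT$. It sends $(e^{-\rho_iL})_i$ to $A(\rho)e^{-\sum\rho_iL}$, and this rule also gives the symbol of a composition. For an integer $m\neq0$ let $R_m$ be the operator with symbol $1/(m-\rho)$. Thus $R_mg$ is the unique solution in $\cT$ of $(m+\partial)y=g$.

A \textbf{tree} of width $w$ is a composition, using each argument once, of operators $R_m$ and of operators of width $w$. We call the latter its \textbf{nodes}.

\begin{definition}
A meromorphic function $K(\rho_1,\dots,\rho_k)$ is a \textbf{kernel of loop order} $\ell\geq1$ if the following hold for every $w$.
\begin{itemize}
\item[K1:] $K$ is a finite sum of symbols of trees of width $w$, in which no $R_m$ occurs more than $\ell$ times on a path from an argument to the output.
\item[K2:] For each index $e$ there are $\epsilon,C>0$ such that $|K(\rho)|\le C|\rho_e|\prod_{i\ne e}(1+|\rho_i|)^C$ whenever $|\Re\rho_e|\le w$, $|\Re\rho_i|\le\epsilon$ for $i\neq e$, and $|\Im\rho_e|\ge1+\sum_{i\ne e}|\rho_i|$.
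\end{itemize}
\end{definition}

By K1 a kernel has positive width, so it acts on $\cT$.

\begin{example}\label{eg one}
Let $F(\rho)$ be meromorphic, with only simple poles, all at integers, and bounded for $|\Im\rho|\ge1$ in each vertical strip. Subtracting principal parts shows that $K=\rho F$ is a kernel of loop order $1$. The $L$-derivative of \eqref{MY} is $G'=xK[G^{-1}]$.
\end{example}

\begin{example}
Let $F(\rho_1,\dots,\rho_k)$ be the integral of a massless primitive graph with $\ell$ loops and one external momentum $q$, with a factor $(|k_e|/|q|)^{-\rho_e}$ on each edge. Proposition~\ref{feynman} shows that $K=(\sum\rho_e)F$ is a kernel of loop order $\ell$. If the divergence is logarithmic, then by Mellin inversion $-K[g_1,\dots,g_k]$ is the derivative in $L=\log|q|$ of the subtracted integral whose edges are dressed by $g_e(\log|k_e|)$. For a power divergence the same holds up to finitely many terms $ce^{-nL}$, which depend on the subtractions.
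\end{example}

\subsection{Systems and their solutions}

Take Green functions $G=(G_1,\dots,G_\nu)$ and an invariant charge $Q=\prod_rG_r^{-s_r}$ with $s_r$ real. We study
\begin{equation}\label{DSE}
G_r'=\sum_{p\in P_r}K_p[g_{p,1},\dots,g_{p,k_p}]+h_r .
\end{equation}
Each $P_r$ is a finite set. Each $K_p$ is a kernel of loop order $\ell_p$, into which the coupling constant has been absorbed. The $g_{p,e}$ stand for given monomials in the Green functions, with real exponents, such that
\[
\prod_eg_{p,e}=G_rQ^{\ell_p}.
\]
The sources $h_r\in\cT$ allow for mass terms and may be zero. We assume that there are constants $h_{r,n}$ with $h_r-\sum_{0<n<N}h_{r,n}e^{-nL}\in O_N$ for all $N$.

\begin{definition}
A \textbf{solution} consists of smooth positive functions $G_r$, defined for large $L$, and functions $g_{p,e}\in\cT$, such that for large $L$ the $g_{p,e}$ equal the given monomials and \eqref{DSE} holds. It is \textbf{asymptotically free} if, as $L\to+\infty$,
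\[
Q\asymp L^{-1},\qquad G_r\asymp L^{\alpha_r}\ \text{ for some }\alpha_r\in\RR,\qquad G_r^{(i)}=O(G_r)\ \text{ for all }i .
\]
\end{definition}

So the integrals run over all momenta, while at low momenta the equations may hold or fail, and the dressing is only required to lie in $\cT$. We extend each $G_r$ to a positive smooth function which is constant near $-\infty$. More generally, a function defined for large $L$ is regarded as an element of $\cT$ by a smooth cutoff.

\section{Transseries}\label{sec trans}

\subsection{Borel transforms}

A \textbf{series} is a formal sum $\sum_dP_d(\log L)L^d$, with $d\in\CC$ and $P_d$ polynomials, which has finitely many terms in each half-plane $\Re d>c$. Its \textbf{order} is the largest $\Re d$ that occurs. It has \textbf{type} $(d,j)$ if it is of the form
\[
\Phi=\sum_{k\ge0}P_k(\log L)L^{d-k},\qquad \deg P_k\le k+j .
\]
An operator \eqref{op} acts on series through the Taylor expansion of its symbol at $0$, with $\rho_i$ acting as $-\partial$ on the $i$th argument.

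The Borel transform is defined termwise by $\cB L^d=\rho^{-d-1}/\Gamma(-d)$ and the derivatives of this formula in $d$. For $\Phi$ of type $(d,j)$ we get
\[
\cB\Phi=\rho^{-d-1}\phi(\rho,\log\rho),\qquad \phi(\rho,\lambda)=\sum_{k\ge0}\phi_k(\lambda)\rho^k,\qquad\deg\phi_k\le k+j .
\]

\begin{definition}
Let $\Omega$ be an open star-shaped neighbourhood of $0$. Then $\fS_\Omega$ is the span of the series of any type for which $\phi$ is the Taylor series in $\rho$ of a holomorphic function on $\Omega\times\CC$. We write $\fS$ for $\fS_{\mathbb D}$, where $\mathbb D=\CC\setminus\big((-\infty,-1]\cup[1,\infty)\big)$.
\end{definition}

Until the end of Section~\ref{sec lin}, fix an integer $N\geq1$, a sign, and $\zeta=N\pm i$. Fix also a bounded $\Omega$ which contains $\zeta$ and has closure in $\mathbb D$. Put $R=\sup_\Omega|\rho|$, and call an operator \textbf{wide} if it has width $2R+3$. We decompose all kernels into trees of width $3R+3$, so that their nodes stay wide when a variable is shifted by at most $N$.

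\begin{lemma}\label{closure}
$\fS_\Omega$ is closed under $\partial$, multiplication by $L$, antiderivatives, the $R_m$, and wide operators. In particular it is closed under products.
\end{lemma}

\begin{proof}
The transform $\cB$ turns $\partial$, $L$ and $R_m$ into $-\rho$, $d/d\rho$ and $1/(m-\rho)$. An antiderivative of a series of type $(d,j)$ has type $(d+1,j+1)$, and $\phi$ is replaced by $-\phi$.

Let $A$ be wide and let $\Phi_i$ have type $(d_i,j_i)$ with $\Re d_i\le-2$. Dirichlet's integral gives, term by term,
\begin{equation}\label{conv}
\cB\big(A[\Phi_1,\dots,\Phi_k]\big)(\rho)=\rho^{k-1}\int_{\tau_i\ge0,\ \sum\tau_i=1}A(\tau\rho)\prod_i\cB\Phi_i(\tau_i\rho)\,d\tau .
\end{equation}
For any one of these series, Cauchy's estimate on $|\lambda|\le1$ and the bound on degrees give $|\phi_k(\lambda)|\le C^{k+1}(1+|\lambda|)^{k+j}$. Hence
\begin{equation}\label{logbound}
|\phi(\tau\rho,\lambda+\log\tau)|\le C(1+|\log\tau|)^j\qquad(0<\tau\le1),
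\end{equation}
locally uniformly on $\Omega\times\CC$. So \eqref{conv}, with $\log\rho$ replaced by $\lambda$, defines the required holomorphic function.

In particular every element of $\fS_\Omega$ is a power of $L$ times an element of order at most $-2$. The general case therefore follows from
\begin{equation}\label{commute}
A[L\Phi_1,\Phi_2,\dots]=L\,A[\Phi_1,\Phi_2,\dots]-\frac{\partial A}{\partial\rho_1}[\Phi_1,\Phi_2,\dots]
\end{equation}
and the same identity in the other arguments.
\end{proof}

\subsection{Norms}

Let $\fA$ be the algebra of series $v=c+\Phi$, where $c\in\CC$ and $\Phi\in\fS_\Omega$ has type $(-1,j)$ for some $j$. Take a compact star-shaped neighbourhood $\Omega'\subset\Omega$ of $0$ and numbers $\Lambda,\theta>0$. Put
\[
Z=\big\{(\rho,\lambda):\rho\in\Omega'\setminus\{0\},\ \big|\lambda-\log|\rho|\big|\le\Lambda\big\},\qquad
\|v\|=|c|+\pi R^{1/2}\sup_Z|\rho|^{1/2}e^{-\theta|\rho|}|\phi(\rho,\lambda)| .
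\]
On series of order less than $-1$, and on functions integrable at $+\infty$, write $J_\infty=-\int_L^\infty$.

\begin{lemma}\label{norm}
These norms have the following properties.
\begin{enumerate}
\item They are submultiplicative, and $\|v\|\to|c|$ as $\theta\to\infty$.
\item Let $A$ be a wide operator or an $R_m$. The map $(v_i)\mapsto L^{-\sum d_i}A[L^{d_1}v_1,\dots,L^{d_k}v_k]$ is bounded by a constant independent of $Z$ and the $d_i$, once $\theta$ is large in terms of $Z$ and the $d_i$.
\item For $\Re d<-1$ the operator $L^{-d-1}J_\infty L^d$ has norm at most $1/|\Re d+1|$.
\item A sequence in $\fA$ of fixed type which is Cauchy for every $Z$ converges coefficientwise to an element of $\fA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z$ is stable under $(\rho,\lambda)\mapsto(\tau\rho,\lambda+\log\tau)$ for $0<\tau\le1$. So (1) follows from \eqref{conv}, from $\int_0^1(\tau(1-\tau))^{-1/2}d\tau=\pi$, and from \eqref{logbound}. Uniform convergence away from $\rho=0$ on every $Z$ implies locally uniform convergence on $\Omega\times\CC$, by the maximum principle. This gives (4).

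We have $\|\partial\|\le R$ and $\|R_m\|\le\sup_\Omega|m-\rho|^{-1}$. Also $L^{-d}\partial L^d=\partial+d/L$, and $\|d/L\|\to0$ as $\theta\to\infty$. Thus (2) follows from a geometric series for $R_m$. For a wide operator it follows from the Taylor series of $A$, which converges absolutely on the polydisc of radius $R+1$.

Finally $L^{-d-1}J_\infty(L^dv)=-\int_1^\infty u^dv(uL)\,du$. Replacing $L$ by $uL$ replaces $\phi$ by $u^{-1}\phi(\rho/u,\lambda-\log u)$, which does not increase the norm. This gives (3).
\end{proof}

By the binomial series, if $\Phi\in\fS_\Omega$ has type $(d,0)$ and positive coefficient of $L^d$, then all real powers of $\Phi$ lie in $\fS_\Omega$.

\subsection{Functions with a transseries}

Write $\Phi\in\fS_\Omega$ as a finite sum $P$ plus a series $\Psi$ of order at most $-2$, and put
\[
\cL\Phi=\cL_N^\pm\Phi=P+\int_0^{\zeta}e^{-\rho L}\,\cB\Psi(\rho)\,d\rho .
\]
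Modulo $O_N$ this is independent of the splitting, and it commutes with $\partial$ and with multiplication by $L$. By Watson's lemma $\cL\Phi$ has the asymptotic expansion $\Phi$, which can be differentiated termwise.

\begin{definition}
For $1\le n\le N$, let $X_n$ be the space of $u\in\cT$ such that $u-\sum_{j<n}e^{-jL}\cL\Phi_j\in O_n$ for some $\Phi_0,\dots,\Phi_{n-1}\in\fS_\Omega$. We call the $\Phi_j$ the \textbf{coefficients} of $u$.
\end{definition}

The coefficients are unique, since they can be read off one after another as asymptotic expansions. We will often use that an element of $X_1$ with zero asymptotic expansion lies in $O_1$.

\begin{lemma}\label{calculus}
$X_n$ is closed under $\partial$, wide operators, the $R_m$ and antiderivatives. It is also closed under real powers of positive functions whose coefficient $\Phi_0$ has type $(d,0)$ and positive coefficient of $L^d$. The coefficients of the result are given by the corresponding formal operation on $\sum e^{-jL}\Phi_j$. For $R_m$ and antiderivatives this leaves at most one constant of integration undetermined.
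\end{lemma}

\begin{proof}
Let $A$ be wide. Replace each argument by a sum of functions $L^Me^{-jL}\int_0^\zeta e^{-\rho L}\cB\Psi\,d\rho$, now considered on all of $\RR$. The errors are in $O_n$ and are $O(e^{(2N+1)|L|})$ at $-\infty$, with all derivatives. By \eqref{op} the result changes by an element of $O_n$. By \eqref{commute} we may take $M=0$. The result is then a sum of integrals
\[
e^{-\sum j_iL}\int_{[0,\zeta]^k}A(j_1+\rho_1,\dots,j_k+\rho_k)\,e^{-\sum\rho_iL}\prod_i\cB\Psi_i(\rho_i)\,d\rho .
\]
The part where $\sum\rho_i$ lies beyond $\zeta$ is in $O_N$. The rest has the asserted form by \eqref{conv}.

Next let $u\in\cT$ satisfy $(m+\partial)u\in X_n$, with coefficients $\Phi_j$, where $m$ is any integer. Choose $\Psi_j\in\fS_\Omega$ with $(m-j+\partial)\Psi_j=\Phi_j$. Then $m+\partial$ maps $u-\sum e^{-jL}\cL\Psi_j$ into $O_n$, so this difference is $ce^{-mL}$ modulo $O_n$. If $m<0$ then $c=0$. If $0\le m<n$ we add $c$ to $\Psi_m$.

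For powers, put $y=\cL\Phi_0$ and $z=\cL(\Phi_0^a)$. By what we have shown, $yz'-ay'z\in O_N$. Hence $(z/y^a)'\in O_N$, and since $z/y^a\to1$ we get $y^a-z\in O_N$. So all powers of $y$ are in $X_N$. Now apply Taylor's formula to $u^a=y^a(1+(u-y)/y)^a$, in which $(u-y)/y\in X_n\cap O_1$.
\end{proof}

\section{Power corrections}\label{sec lin}

Fix an asymptotically free solution. We show that it lies in $X_1$, and then pass from $X_n$ to $X_{n+1}$. Both steps rest on a linearization of \eqref{DSE}.

\subsection{The perturbative expansion}

Call a function in $\cT$ a \textbf{background} of degree $d\in\RR$ if it has an asymptotic expansion of type $(d,0)$ which can be differentiated termwise. By Taylor's formula, an operator \eqref{op} maps backgrounds to a background. It adds their degrees and acts formally on their expansions.

\begin{lemma}\label{pert}
Each $G_r$ is a background of degree $\alpha_r$.
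\end{lemma}

\begin{proof}
We claim that $G_r^{(i)}=O(L^{\alpha_r-k})$ for all $i\ge k$. For $k=0$ this is assumed. If it holds for $k$, then by the Leibniz rule every derivative of order at least $k$ of the right side of \eqref{DSE} is $O(L^{\alpha_r-1-k})$. This is the claim for $k+1$.

Taylor's formula now turns \eqref{DSE} into an asymptotic equation
\begin{equation}\label{rg}
(\log G_r)'\sim\kappa_rQ+\cdots,\qquad \kappa_r=\sum_{p\in P_r,\ \ell_p=1}K_p(0).
\end{equation}
Each omitted term is a constant times some $Q^{\ell_p}$ times a product of derivatives of the $\log G_{r'}$. Give $Q$ weight $1$ and an $i$th derivative weight $i$. Then a term of weight $j$ is $O(L^{-j})$, and the omitted terms have weight at least $2$. Multiplying by $s_r/Q$ and summing gives
\begin{equation}\label{charge}
(1/Q)'\sim\beta_0+\cdots,\qquad\beta_0=\sum_rs_r\kappa_r ,
\end{equation}
with omitted terms of weight at least $1$. As $Q\asymp1/L$, we have $\beta_0>0$.

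Suppose that the $G_r$ have expansions with relative error $O(L^{-k+\epsilon})$, which for $k=0$ says nothing new. A term of weight $j$ then has an expansion of type $(-j,0)$ with error $O(L^{-j-k+\epsilon})$. Integrating \eqref{charge} gives an expansion of $1/Q$ of type $(1,0)$ with relative error $O(L^{-k-1+\epsilon})$. Inserting this in \eqref{rg} and integrating gives expansions of the $G_r$ of type $(\alpha_r,0)$ with the same relative error. All these estimates can be differentiated, so the lemma follows by induction.
\end{proof}

Call the resulting vector of series $\Phi_0$. Substituting \eqref{rg} into itself repeatedly removes the derivatives on the right and leaves a power series in $Q$. The same substitution applies to the solution in powers of the coupling, so this series is the usual anomalous dimension. For Example~\ref{eg one} the main theorem of \cite{MY} therefore reads, in the notation of that paper,
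\[
\frac{\Phi_0'}{\Phi_0}=\sum_{C}f_Cf_{b(C)-1}\,(x\Phi_0^{-2})^{|C|},
\]
where $C$ runs over rooted connected chord diagrams.

\subsection{The linearized equation}

We measure functions by $[\psi](L)=\|\psi\|_{L^2(L,L+1)}$.

A \textbf{local operator} of degree $d$ is a finite sum of maps $\psi\mapsto A[\psi,b_1,\dots,b_k]$ of the following kind. The $b_i$ are backgrounds whose degrees add up to $d$. For every $\gamma<1$ there is $\epsilon>0$ such that $A(\rho_0,\rho_1,\dots,\rho_k)$ is holomorphic for $|\Re\rho_0|\le\gamma$ and $|\Re\rho_i|\le\epsilon$, and is bounded there by $C\prod_{i\ge1}(1+|\rho_i|)^C$. The point is that the bound does not involve $\rho_0$, so no derivative of $\psi$ is lost.

\begin{lemma}\label{local}
Let $B$ be local of degree $d$.
\begin{enumerate}
\item For $0<\gamma<1$ and $L\ge0$ we have $[B\psi](L)\le C(1+L)^d\int e^{-\gamma|t|}[\psi](L+t)\,dt$. For $L\le0$ the same holds with a subexponential factor in place of $(1+L)^d$.
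\item $B=b+B'\partial+B''$, where $b$ is a background of degree $d$, and $B'$ and $B''$ are local of degrees $d$ and $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Fourier inversion in $\rho_1,\dots,\rho_k$ only. This writes $B\psi$ as an integral over $t\in\RR^k$ of derivatives of $\prod b_i(L+t_i)$ times $A_t[\psi]$, where $|A_t(\rho_0)|\le Ce^{-\epsilon|t|}$ on $|\Re\rho_0|\le\gamma$. By Plancherel's theorem $A_t$ has norm at most $Ce^{-\epsilon|t|}$ on both spaces $L^2(e^{\pm2\gamma L}dL)$. So its norm between unit intervals at distance $u$ is at most $Ce^{-\epsilon|t|-\gamma u}$. This gives (1).

For (2) write $A=A(0)+\rho_0A_0+\sum_{i\geq1}\rho_iA_i$ using divided differences. The $A_i$ satisfy the same conditions as $A$, and differentiating a background lowers its degree by one.
\end{proof}

For $0\le n<N$ define an operator on vectors $\psi\in\cT^\nu$ by
\begin{equation}\label{U}
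(U\psi)_r=G_r^{-1}R_{-n}\sum_{p\in P_r}\sum_e e^{nL}K_p\Big[g_{p,1},\dots,\ e^{-nL}\sum_{r'}c_{p,e,r'}\psi_{r'},\ \dots,g_{p,k_p}\Big].
\end{equation}
The sum containing $\psi$ is the $e$th argument, and $c_{p,e,r'}$ is a background of the same degree as $g_{p,e}$. We also allow any of the other arguments to be replaced by a background of the same degree.

Formula \eqref{U} is to be read by moving the exponentials through each tree until they cancel. Along the path from $e$ to the output, one variable of each node is shifted by $n$, and each $R_m$ becomes $R_{m-n}$. Wherever $R_0$ appears it means an antiderivative. To choose one, let $\Pi$ and $E$ have the entire symbols $e^{\rho^2}$ and $(e^{2\rho^2}-1)/\rho$, let $J=\int_0^L$, and put
\begin{equation}\label{R0}
R_0=\Pi J\Pi+E .
\end{equation}
Then $\partial R_0=1$. If $[\psi]$ decays like a sufficiently high power of $L$, we can use $J_\infty$ in place of $J$. We call the resulting operator $U_\infty$.

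\begin{lemma}\label{chains}
Every entry of $U$ is a finite sum of \textbf{chains} $B_jJB_{j-1}J\cdots JB_0$, where the $B_i$ are local, their degrees add up to $-\ell$ for some integer $\ell\ge1$, and $0\le j\le\ell$.
\end{lemma}

\begin{proof}
The backgrounds in the term of $p$, including $G_r^{-1}$, have total degree $-\ell_p$. For $n=0$ the operator $R_0$ occurs once. For $n>0$ it occurs at most $\ell_p$ times on the path, by K1. Branches off the path evaluate to backgrounds. After expanding \eqref{R0}, the pieces between the $J$'s have polynomially bounded symbols on the required tubes. It remains to remove the growth in $\rho_0$.

A piece next to a $J$ contains $\Pi$ at its input or output. The Gaussian factor then bounds any polynomial in $\rho_0$ by a polynomial in the other variables.

Now add up the terms without any $J$, for fixed $p$ and $e$. As a function of the arguments of $K_p$, their total symbol is
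\[
-K_p(\rho_1,\dots,n+\rho_e,\dots,\rho_{k_p})\Big/\Big(n+\sum_i\rho_i\Big)
\]
minus the symbols of the other terms, in which $J$ has symbol $-1/\rho$. Where $|\Im\rho_e|\ge1+\sum_{i\ne e}|\rho_i|$, this is bounded by a polynomial in the other variables, by K2 and the Gaussian factors. On the rest of the tube $|\rho_e|\le2+\sum_{i\ne e}|\rho_i|$, so the polynomial bound suffices.
\end{proof}

\begin{lemma}\label{weights}
Let $\psi\in\cT^\nu$.
\begin{enumerate}
\item If $[\psi-U\psi]$ grows at most polynomially at $+\infty$, then so does $[\psi]$.
\item If $[\psi]=O(L^{-M})$ for all $M$ and $\psi-U_\infty\psi\in O_1$, then $\psi\in O_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cutoff does not affect the hypotheses, so let $\psi$ vanish for $L\le0$. Fix $\frac12<\gamma<1$ and a large $M$. In the two cases use the weights
\[
W=(1+L)^Me^{\eta L}\quad(0<\eta\le\tfrac12),\qquad W=(1+L)^{-M}e^{-\gamma\min(L,T)}\quad(T>0).
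\]
Then $S=1+\sup_{L\ge0}[\psi]/W$ is finite. We will bound it independently of $\eta$ or $T$, and all estimates below are uniform in that parameter.

Follow $\psi$ through a chain. We claim that each intermediate function $u$ satisfies
\[
[u]\le(a+o(1))\,S\,(1+L)^dW\qquad(L\geq0)
\]
for some $a$ and $d$, where $o(1)$ is bounded and tends to $0$ at $+\infty$, and that $[u]/S$ is subexponential for $L\le0$. Apply Lemma~\ref{local}(1) with an exponent between $\gamma$ and $1$. By dominated convergence, a local operator adds its degree to $d$ and multiplies $a$ by a constant independent of $M$. The exponential factor in $W$ increases in the first case and does not increase in the second. Hence $J$, respectively $J_\infty$, adds $1$ to $d$ and multiplies $a$ by $O(1/M)$. This proves the claim.

By Lemma~\ref{chains}, a chain with $j<\ell$ ends with $d<0$. A chain with $j=\ell$ ends with $d=0$ and contains an integration. So $[U\psi]$, respectively $[U_\infty\psi]$, is at most $(C/M+o(1))SW$. Choose $M>2C$. Then $[\psi]\le(S/2+C')W$ beyond some fixed $L_1$, while $[\psi]/W$ is uniformly bounded on $[0,L_1]$. Thus $S$ is uniformly bounded.

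Letting $\eta\to0$ gives (1). Letting $T\to\infty$ gives $[\psi]=O(e^{-\gamma L})$ for all $\gamma<1$. All derivatives of $\psi$ are subexponential, so interpolation on unit intervals gives (2).
\end{proof}

Write $\widehat U$ for the formal counterpart of $U$. In it the backgrounds are replaced by their expansions, and $R_0$ is the antiderivative without constant term.

\begin{lemma}\label{formal}
For $M$ large, $1-\widehat U$ is injective on vectors of series of order at most $-M$. Suppose also that the expansions of the backgrounds lie in $\fS_\Omega$. If $\Phi$ has order at most $-M$ and $\Phi-\widehat U\Phi\in\fS_\Omega^\nu$, then $\Phi\in\fS_\Omega^\nu$.
\end{lemma}

\begin{proof}
In a nonzero solution of $\Phi=\widehat U\Phi$, take a term $L^d\log^jL$ with first $\Re d$ and then $j$ maximal. Only paths with $\ell_p$ integrations contribute to this term on the right. So its coefficient vector is fixed by a matrix of size $O(1/M)$, which is impossible.

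For the second statement it now suffices to solve $\Psi-\widehat U\Psi=\Xi$ in $\fS_\Omega^\nu$, with $\Psi$ of the same type as $\Xi$, when $\Xi\in\fS_\Omega^\nu$ has type $(d,j)$ and $\Re d\le-M$. Consider $\widehat U$ on $L^{d+1}\fA^\nu$ and apply Lemma~\ref{norm}. A path with $\ell_p$ integrations has norm $O(1/M)$, uniformly in $Z$, once $\theta$ is large. Any other path has a spare factor $1/L$, so its norm tends to $0$ as $\theta\to\infty$. Hence $\widehat U$ is a contraction for every $Z$ and large $\theta$. It preserves the type, so $\sum_k\widehat U^k\Xi$ converges to the required solution.
\end{proof}

\subsection{One order at a time}

\begin{prop}\label{base}
$G\in X_1^\nu$.
\end{prop}

\begin{proof}
We first show that $\Phi_0\in\fS_\Omega^\nu$. Let $\mathcal K_r$ be the sum of kernels in \eqref{DSE}, viewed as a function of $G$. Then $\Phi_0'=\mathcal K(\Phi_0)$ formally. For a large integer $M$, let $H_r$ consist of the terms of $\Phi_{0,r}$ down to order $\alpha_r-M$, and write $\Phi_{0,r}=H_r+L^{\alpha_r-M}v_r$. Then $v$ is a fixed point of
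\[
v\longmapsto\Big(L^{M-\alpha_r}J_\infty\big(\mathcal K_r(H+L^{\alpha-M}v)-H_r'\big)\Big)_r .
\]
Consider this map on the unit ball of the elements of $\fA^\nu$ without constant term. The image of $0$ has no constant term, so it is small for large $\theta$. For large $\theta$ the monomials are also given by convergent binomial series, with bounds independent of $M$ and $Z$. By Lemma~\ref{norm} the map is therefore Lipschitz with constant $O(1/M)$.

The iterates of $0$ give series $H_r+L^{\alpha_r-M}v_r$ of type $(\alpha_r,0)$. So they converge to a formal solution in $\fS_\Omega^\nu$. Its difference from $\Phi_0$, suitably normalized, solves a homogeneous equation as in Lemma~\ref{formal} with $n=0$. Hence it equals $\Phi_0$.

Let $\widetilde G$ and $\widetilde g_{p,e}$ equal $\cL\Phi_0$ and its monomials for large $L$, and equal $G$ and $g_{p,e}$ near $-\infty$. By Lemma~\ref{calculus} they satisfy \eqref{DSE} up to an error in $X_1$. This error has zero expansion, so it lies in $O_1$.

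Put $\psi_r=(G_r-\widetilde G_r)/G_r$, which decays faster than all powers. By the integral form of the mean value theorem, $g_{p,e}-\widetilde g_{p,e}=\sum_rc_{p,e,r}\psi_r$ for large $L$, with backgrounds $c_{p,e,r}$. Subtract the two equations, changing one argument at a time, and integrate from $+\infty$. This gives $\psi-U_\infty\psi\in O_1$ with $n=0$. By Lemma~\ref{weights}(2), $\psi\in O_1$.
\end{proof}

\begin{prop}\label{step}
Suppose that the backgrounds in \eqref{U} lie in $X_1$. If $\psi\in\cT^\nu$ and $\psi-U\psi\in X_1^\nu$, then $\psi\in X_1^\nu$. Moreover $1-\widehat U$ has finite-dimensional kernel on vectors of series.
\end{prop}

\begin{proof}
We begin by finding an asymptotic expansion of $\psi$. Let $\cP^a$ be the space of $u\in\cT$ for which there is a finite series $P$ with $[u-P]=O(L^{a+\epsilon})$ for all $\epsilon>0$. Put $\cQ^a=J\cP^{a-1}+\cP^{a-1}$, so that $\cQ^a\subset\cP^a$. We use the same notation for vectors.

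Let $B$ be local of degree $d$, and let $\beta$ be the coefficient of $L^d$ in the background $b$ of Lemma~\ref{local}(2). Iterating that decomposition shows that $B$ maps finite series to functions with a complete expansion. Lemma~\ref{local} and the product rule then give
\begin{equation}\label{leading}
B\cP^a\subset\cP^{a+d},\qquad(B-\beta L^d)\cQ^a\subset\cP^{a+d-1},\qquad L^d\cQ^a\subset\cQ^{a+d}.
\end{equation}

By Lemma~\ref{weights}(1), $\psi\in\cP^a$ for some $a$. Chains with $j<\ell$ send $\psi$ into $\cP^{a-1}$, and chains with $j=\ell$ send it into $\cQ^a$. Thus $\psi\in\cQ^a$. By \eqref{leading} we get $\psi-\overline U\psi\in\cP^{a-1}$, where $\overline U$ is the sum of the leading parts
\[
\beta\,L^{d_\ell}JL^{d_{\ell-1}}J\cdots JL^{d_0},\qquad d_0+\dots+d_\ell=-\ell,
\]
of the chains with $j=\ell$.

For each such chain, acting on $\psi_r$, put $z_0=\psi_r$ and, for $1\le i\le\ell$,
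\[
z_i=L^{-e_i}JL^{d_{i-1}}\cdots JL^{d_0}\psi_r,\qquad e_i=i+d_0+\dots+d_{i-1}.
\]
Then $Lz_i'=z_{i-1}-e_iz_i$, and the components of $\overline U\psi$ are constant linear combinations of the various $z_\ell$. So the vector $z$ of all the $z_i$ with $i\ge1$ solves an Euler system
\begin{equation}\label{euler}
Lz'=\mathsf Ez+\xi,\qquad\xi\in\cP^{a-1},
\end{equation}
with a constant matrix $\mathsf E$. Put $\mathsf E$ in triangular form. Every solution of a scalar equation $Lz'=cz+\xi$ is $L^cJ(L^{-c-1}\xi)$ plus a multiple of $L^c$ for large $L$, so it lies in $\cP^{a-1}$. Hence $z$, and therefore $\psi$, lies in $\cP^{a-1}$. By induction $\psi$ has a complete asymptotic expansion $\Phi$ with respect to $[\,\cdot\,]$.

By Lemma~\ref{calculus}, $U$ preserves $X_1^\nu$. After subtracting a finite series we may therefore assume that $\Phi$ has very negative order. Replacing $J$ by $J_\infty$ only feeds constants into the rest of each path, so $\psi-U_\infty\psi\in X_1^\nu$. The expansion of this function is $\Phi-\widehat U\Phi$, and Lemma~\ref{formal} gives $\Phi\in\fS_\Omega^\nu$.

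Put $\psi_1=\psi-\cL\Phi$. Then $[\psi_1]$ decays faster than all powers. Also $\psi_1-U_\infty\psi_1$ lies in $X_1^\nu$ and has zero expansion, so it lies in $O_1$. By Lemma~\ref{weights}(2), $\psi_1\in O_1$. Thus $\psi\in X_1^\nu$.

Finally, let a vector of series be fixed by $\widehat U$. Its terms of maximal order are fixed by the formal version of $\overline U$. They are thus a linear function of a solution of \eqref{euler} with $\xi=0$. Filtering by order, we see that the dimension of the kernel is at most the size of $\mathsf E$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be an asymptotically free solution of \eqref{DSE}, with perturbative expansion $\Phi_0$.
\begin{enumerate}
\item For each sign there is a unique sequence $\Phi_0^\pm=\Phi_0,\Phi_1^\pm,\Phi_2^\pm,\dots$ in $\fS^\nu$ such that
\[
G-\sum_{n<N}e^{-nL}\cL_N^\pm\Phi_n^\pm\in O_N\qquad\text{for every }N\geq1 .
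\]
\item For each $n$ there are finitely many $C_{n,i}\in\fS^\nu$ such that $\Phi_n^\pm=\sum_i\sigma_{n,i}^\pm C_{n,i}$ with $\sigma^\pm_{n,i}\in\CC$. The same $C_{n,i}$ serve for both signs, for all sources, and for all solutions with perturbative expansion $\Phi_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We show that $G\in X_n^\nu$ for $n\le N$ by induction, starting from Proposition~\ref{base}. Suppose this holds for some $n<N$. By Lemma~\ref{calculus}, the $g_{p,e}$ and all intermediate functions in the trees lie in $X_n$. Write each of these functions as
\[
u=u^<+e^{-nL}\dot u ,
\]
where $u^<=\sum_{j<n}e^{-jL}\cL\Phi_j$ for large $L$, the $\Phi_j$ being the coefficients of $u$, and where $\dot u$ vanishes near $-\infty$. Then $u^<\in X_N$ and $\dot u\in\cT$. Moreover $u\in X_{n+1}$ if and only if $\dot u\in X_1$. We compute modulo $X_1$.

Let $u=A[u_1,\dots,u_k]$ be the output of a node. Terms with two or more factors $e^{-nL}\dot u_i$ lie in $O_{2n}\subset O_{n+1}$. The function $A[u_1^<,\dots,u_k^<]$ lies in $X_N$ and has the same first $n$ coefficients as $u$. Hence
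\[
\dot u\equiv\sum_ie^{nL}A[u_1,\dots,e^{-nL}\dot u_i,\dots,u_k].
\]
In the same way a monomial $g=\prod G_r^{a_r}$ satisfies $\dot g\equiv g\sum_ra_r\dot G_r/G_r$.

If $u=R_mu_1$, then $(m-n+\partial)\dot u\equiv\dot u_1$. By Lemma~\ref{calculus} this gives $\dot u\equiv R_{m-n}\dot u_1$, also when $m=n$. Finally $\dot h_r\equiv0$, and the left side of \eqref{DSE} contributes $(\partial-n)\dot G_r$.

All the linear operators here preserve $X_1$, so the congruences can be composed. For $\psi_r=\dot G_r/G_r$ they give $\psi\equiv U\psi$, with backgrounds in $X_1$. By Proposition~\ref{step}, $\psi\in X_1^\nu$. Therefore $G\in X_{n+1}^\nu$.

Now let $N$ and $\Omega$ vary. The series $\Phi_0$ depends on neither, and the sets $\Omega$ exhaust $\mathbb D$, so $\Phi_0\in\fS^\nu$. By Cauchy's theorem, $\cL^\pm_{N'}$ and $\cL_N^\pm$ agree on $\fS$ modulo $O_N$ when $N'\geq N$. So the next coefficient also depends on neither $N$ nor $\Omega$, and lies in $\fS^\nu$. Continuing in this way proves (1).

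For (2), fix $N$ and the trees. We show by induction on $n<N$ that the $n$th coefficients of $G$, of the monomials, and of all intermediate functions lie in finite-dimensional spaces which depend on the solution only through $\Phi_0$. The zeroth coefficients are determined by $\Phi_0$.

For $n>0$ compare coefficients of $e^{-nL}$, using Lemma~\ref{calculus}. Each relation consists of the linear terms found above, multilinear expressions in earlier coefficients, and possibly a constant. The last two kinds of term range over a finite-dimensional space. Composing the relations, $1-\widehat U$ maps $(\Phi^\pm_{n,r}/\Phi_{0,r})_r$ into a fixed finite-dimensional space. By Proposition~\ref{step} its kernel is finite-dimensional. The claim follows for $G$, and then for the other functions. Take for the $C_{n,i}$ a basis of the span of all the $\Phi_n^\pm$ that occur.
\end{proof}

\section{Consequences and conclusions}\label{sec cons}

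\subsection{Cancellation of renormalon ambiguities}

The two expansions in Theorem~\ref{main} represent the same function. Hence for every $N$
\[
\sum_{n<N}e^{-nL}\sum_i\big(\sigma^+_{n,i}\,\cL_N^+C_{n,i}-\sigma^-_{n,i}\,\cL_N^-C_{n,i}\big)\in O_N .
\]
This is the cancellation predicted in \cite{Parisi,David}, at every order. For $N=2$ it says that the ambiguity $\cL_2^+\Phi_0-\cL_2^-\Phi_0$ of the perturbative sum has the expansion $e^{-L}(\Phi_1^--\Phi_1^+)$. Since $G$ is real, uniqueness also gives $\Phi_n^-=\overline{\Phi_n^+}$.

The new powers of $L$ which can enter at order $n$ are read off from the eigenvalues in \eqref{euler}. In Example~\ref{eg one} that system is scalar. A pole of $F$ at $n>0$ contributes one constant, which multiplies $e^{-nL}$ times a series beginning with $L^{\beta_n}$, where $\beta_n=-\operatorname{Res}_{\rho=n}F/(2f_0)$.

\subsection{Existence of solutions}

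The condition $\beta_0>0$ from Lemma~\ref{pert} is also sufficient. When it holds, the recursion in that lemma produces real formal solutions $\Phi_0$ with positive leading coefficients and $\alpha_r=\kappa_r/\beta_0$.

\begin{prop}\label{exist}
Let the kernels and sources be real and let $\beta_0>0$. Then there is an asymptotically free solution with any such expansion $\Phi_0$, whose functions $g_{p,e}$ agree on $(-\infty,0]$ with prescribed real elements of $\cT$.
\end{prop}

\begin{proof}
Choose positive $\widetilde G_r$ with expansion $\Phi_0$. Choose real $\widetilde g_{p,e}\in\cT$ which are as prescribed on $(-\infty,0]$ and equal the monomials of $\widetilde G$ for large $L$. For small real $\psi$ supported in $[T,\infty)$, put $G_r=\widetilde G_r(1+\psi_r)$ and change the monomials accordingly. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We seek a fixed point of
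\[
\mathcal N(\psi)_r=\chi(L-T)\,\widetilde G_r^{-1}J_\infty\Big(\sum_{p\in P_r}K_p[g_{p,1},\dots,g_{p,k_p}]+h_r-\widetilde G_r'\Big)
\]
in the unit ball of the norm $|\psi|_k=\sup_{L\ge1} L^M\sum_{i\le k}[\psi^{(i)}]$. As $\Phi_0$ is a formal solution, $|\mathcal N(0)|_k\to0$ when $T\to\infty$.

By K2, the proof of Lemma~\ref{local}(1) applies to $K_p/(2-\rho_e)$ on a narrow tube. So $K_p$ costs one derivative in an argument of our choice, and a fixed number $k_0$ of derivatives in the others. Differentiate $K_p[\cdots]$ at most $k-1$ times, and in each term choose the argument carrying the most derivatives. For $k\ge2k_0+4$ every term is then controlled by $|\psi|_k$. The kernels supply a factor $1/L$, and $J_\infty$ a factor $O(L/M)$. So $\mathcal N$ is Lipschitz with constant $O(1/M)$ once $T$ is large in terms of $M$, and its iterates converge.

For $k'>k$, the $k'$th derivative of $\psi$ enters the same estimate only through the terms in which all derivatives fall on one argument. These are linear in that derivative, with a coefficient $O(1/T)$ independent of $k'$. Thus $|\mathcal N(\psi)|_{k'}\le\frac12|\psi|_{k'}+C$, where $C$ depends on $k'$ and on a bound for $|\psi|_{k'-1}$. The iterates are therefore bounded in every norm. So the fixed point is smooth and gives an asymptotically free solution for $L\ge T+1$.
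\end{proof}

\subsection{Recovering the solution}

With one insertion place there is nothing beyond the power corrections, provided that the Mellin transforms stay bounded between their poles.

\begin{thm}\label{unique}
Suppose that $\nu=1$, that every kernel has one argument, and that each $K_p(\rho)/\rho$ is bounded on the union of the lines $\Re\rho=\frac12,\frac32,\dots$. Then two asymptotically free solutions of \eqref{DSE} with the same series $\Phi_n^+$ agree for large $L$.

Suppose in addition that there is only one kernel, and that $\sum1/n$ over its positive poles diverges. Then the two dressing functions $g$ agree on all of $\RR$.
\end{thm}

\begin{proof}
Let $\delta_p$ be the difference of the two functions $g_p$, and put $u=J_\infty\sum_pK_p[\delta_p]$. For large $L$, $u$ is the difference of the two solutions and $|\delta_p|\le C|u|/L$. By Theorem~\ref{main}, $u$ and the $\delta_p$ decay faster than all exponentials at $+\infty$. So the transforms $\widehat u(\rho)=\int e^{\rho L}u\,dL$ and $\widehat\delta_p$ are holomorphic for $\Re\rho>0$. They satisfy
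\[
\widehat u=-\sum_p\frac{K_p(\rho)}{\rho}\,\widehat\delta_p
\]
for $0<\Re\rho<1$, and hence on the whole half-plane.

We use a Carleman estimate. Fix $L_1$ large. For $\tau=\frac12,\frac32,\dots$, Plancherel's theorem gives
\[
\|e^{\tau L}u\|_2\le C\sum_p\|e^{\tau L}\delta_p\|_2\le\tfrac12\|e^{\tau L}u\|_2+C'e^{\tau L_1},
\]
with constants independent of $\tau$. Letting $\tau\to\infty$ shows that $u$, and so each $\delta_p$, vanishes for $L>L_1$.

If there is one kernel, then $\widehat\delta$ vanishes at its positive poles, because $\widehat u$ is holomorphic. The function $e^{-\rho L_1}\widehat\delta$ is bounded for $\Re\rho\ge\frac12$, and its zeros violate the Blaschke condition. So $\delta=0$.
\end{proof}

In the last situation, with real data, Proposition~\ref{exist} and Theorem~\ref{unique} show exactly what the chord diagram expansion misses. Every infrared dressing is compatible with the same perturbative series, and the power corrections determine which one occurs.

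We have not proved exponential bounds on the Borel transforms at infinity, which is why the Laplace integrals stop at real part $N$. We also make no claim that the sum over all $n$ converges. Whether Theorem~\ref{unique} holds for several insertion places, and what happens with infinitely many primitives, remain open.

\appendix

\section{The Feynman kernels}\label{app}

Take a graph with $\ell$ loops and one external momentum $q\in\RR^D$. Its edge momenta $k_e$ are linear forms in $q$ and the loop momenta, and we assume that none is a multiple of $q$. We refer to $q$ and the $k_e$ together as \textbf{lines}. Let the integrand $I$ be a polynomial divided by a product of integer powers of the squared lines. Assume that it is rotation invariant and homogeneous of degree $-D\ell$.

Let $V$ be a proper nonzero space of linear forms spanned by lines. Scale the momenta in $V$ by $y\to0$, keeping complementary momenta fixed and generic. Then the density $I\,|q|^{-D}d^Dq\,d^{D\ell}k$ behaves like $y^{m(V)}$ for an integer $m(V)$. We call the graph \textbf{primitive} if $m(V)>0$ for all $V\ne\langle q\rangle$. This is the power counting condition that there be no subdivergence and no infrared divergence. The overall degree of divergence is $-m(\langle q\rangle)$. The Mellin transform is
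\[
F(\rho)=\int I\,\prod_e\big(|k_e|/|q|\big)^{-\rho_e}\,d^{D\ell}k .
\]
As usual in analytic regularization, each of the sectors below is continued from its own domain of convergence.

\begin{prop}\label{feynman}
For a primitive graph, $(\sum_e\rho_e)F$ is a kernel of loop order $\ell$.
\end{prop}

\begin{proof}
\emph{Sectors.} Take a smooth $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi(z)+\chi(1/z)=1$. Insert $1=\chi(|k|/|k'|)+\chi(|k'|/|k|)$ for every pair of lines, and expand. Each term orients all the pairs, and every tournament has a Hamiltonian path. So the lines can be listed in such a way that, on the support of the term, each is at most twice as long as the next.

The initial segments of the list span a flag $V_1\subset\dots\subset V_{\ell+1}$. The \textbf{level} of a line is the least $j$ such that it lies in $V_j$. A line of level $j$ comes no earlier than the first line of that level, and is a combination of the first lines of levels $1,\dots,j$. Hence lines of equal level have comparable lengths.

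Choose one line $p_j$ of each level, with $p_{j_0}=q$ at the level of $q$. Use the coordinates $\omega_j=p_j/|p_j|$ and $y_j=|p_j|/|p_{j+1}|$, averaging over the direction of $q$. On the support all $y_j$ are less than some constant $Y$. An edge of level $j$ has $k_e=|p_j|v_e$, where $v_e$ is a polynomial in $y_1,\dots,y_{j-1}$ and $\omega_1,\dots,\omega_j$, and $|v_e|\asymp1$ on the support. The sector integral is
\begin{equation}\label{sector}
\int_{[0,Y]^\ell}\prod_{j=1}^\ell y_j^{m(V_j)\mp\rho_{S_j}}\frac{dy_j}{y_j}\int H(y,\omega,\rho)\,d\omega,\qquad\rho_S=\sum_{e\in S}\rho_e .
\end{equation}
For $j<j_0$ we take the upper sign, and $S_j$ is the set of edges of level at most $j$. For $j\ge j_0$ we take the lower sign, and $S_j$ is the set of edges of level greater than $j$.

The function $H$ is the product of a polynomial, the cutoffs $\chi$, and factors $|v_e|^{-a_e-\rho_e}$ with constant $a_e$. Without changing $H$, we multiply it by smooth functions of the $|v_e|$ which vanish near $0$. This shows that $H$ is smooth up to $y_j=0$. It is entire in $\rho$, and its derivatives are polynomially bounded on tubes.

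\emph{Proof of K1.} In each variable $y_j$, split $H$ into its Taylor polynomial of high degree and the remainder. Consider the term in which the Taylor polynomial is chosen for a given set of indices $j$. These indices cut the levels into consecutive blocks.

When the chosen $y_j$ are small, a cutoff comparing lines in different blocks is constant. Each $v_e$ is a polynomial which, when the chosen $y_j$ vanish, involves only the variables of its own block. By the chain rule, each Taylor coefficient is therefore a finite sum of products with one factor for each block.

Integrating $y_j^i$ for a chosen index gives $1/(m(V_j)+i\mp\rho_{S_j})$ times a power of $Y$. In the other $y_j$ the integrand vanishes to high order. So each block integral has any prescribed width, as a function of the $\rho_e$ in the block and of the sums $\rho_{S_j}$ at the adjacent cuts leading away from $q$. These are the nodes of a tree, whose output node is the block of $q$. They are joined by at most $\ell$ operators $R_m$.

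The value $m=0$ can occur only if $V_j=\langle q\rangle$. Then $S_j$ contains all edges, and the factor $\sum\rho_e$ cancels the pole. In all other terms we absorb that factor into the output node.

\emph{Proof of K2.} Fix $e$. We must bound \eqref{sector}, in the region of K2, by a polynomial in the other variables.

If the level of $k_e$ is not $j_0$, choose $k_e$ as the line $p_j$ of its level. Then $|v_e|=1$, so $H$ does not depend on $\rho_e$. In the decomposition above, a denominator involving $\rho_e$ has imaginary part of modulus at least $1$. The other denominators have real part at least $\frac12$. This gives the bound.

If the level of $k_e$ is $j_0$, then $V_1\neq\langle q\rangle$, since $k_e$ is not a multiple of $q$. So all $m(V_j)$ are positive. Also $e$ lies in no $S_j$. Thus \eqref{sector} converges absolutely, and is bounded, when the other variables have small real parts.
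\end{proof}

\end{document}
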